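# A short proof of the uniqueness of the bowl among ancient cylindrical flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamler and Lai proved that an ancient asymptotically cylindrical mean curvature flow with dominant linear mode is a bowl soliton times a Euclidean factor. We give a short proof in the same generality. It rests on an explicit function that vanishes exactly on the bowl and is a subsolution of the heat equation along every mean curvature flow. Huisken's monotonicity formula and one blow-up lemma do the rest.

## 1. Introduction

Fix $1\le k<n$, put $m=n-k$, and write $z=(x,y)\in\mathbb R^k\times\mathbb R^{m+1}$. Let
$$\Sigma_t=\{|y|^2=-2mt\},\qquad t<0,$$
be the shrinking cylinder, and let $\Sigma=\Sigma_{-1}$.

Throughout, $\mathcal M=(\mu_t)_{t<T}$ is an $n$-dimensional integral Brakke flow in $\mathbb R^{n+1}$. It is *unit-regular*, meaning that points of Gaussian density one are regular. It is also *asymptotically cylindrical*: as $\lambda\to0$, the parabolic rescalings $\lambda\mathcal M$ converge locally smoothly, with multiplicity one, to $(\Sigma_t)_{t<0}$.

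Let $M_t$ be the time-$t$ slice of the spacetime support. As $t\to-\infty$, the set $|t|^{-1/2}M_t$ is, in larger and larger balls, a graph
$$\{(x,(1+u(x,y,t))\,y):(x,y)\in\Sigma\},\qquad u(\cdot,t)\to0 .$$

The linearization of the rescaled flow at $\Sigma$ is $\mathcal L=\Delta_\Sigma-\frac12x\cdot\nabla+1$. Products of Hermite polynomials of degree $i$ and spherical harmonics of degree $l$ give an eigenbasis of the Gaussian $L^2$ space, with eigenvalues $1-\frac i2-\frac{l(l+m-1)}{2m}$. The nonnegative part of the spectrum is:

- eigenvalue $1$: the constants;
- eigenvalue $\frac12$: the linear functions of $z$;
- eigenvalue $0$: the span of the functions $x_ix_j-2\delta_{ij}$ and $x_iy_l$.

**Theorem.** *Suppose that one of the following holds.*

**(a)** *The neutral modes never dominate: there are no $t_j\to-\infty$ and $\varepsilon_j>0$ such that $u(\cdot,t_j)/\varepsilon_j$ converges locally uniformly to a nonzero element of $\ker\mathcal L$.*

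**(b)** *On each compact subset of $\Sigma$ we have $u=O(|t|^{-\delta})$ for some $\delta>0$.*

*Then, up to a rigid motion, a time shift and a parabolic rescaling, $\mathcal M$ is the round shrinking cylinder or $\mathbb R^{k-1}\times\mathrm{Bowl}^{m+1}$.*

This contains the first main result of Bamler and Lai [BL, Theorems 1.5 and 6.1]. By their definition [BL, §5.9], a flow with *dominant linear mode* satisfies, after a spacetime translation and for $t\ll0$,
$$u=U_1+U_{1/2}+U_0+o(|U_1|+|U_{1/2}|+|U_0|),\qquad |U_0|\le C\max(|U_{1/2}|,|U_1|)$$
on compact sets, where $U_\alpha$ lies in the $\alpha$-eigenspace. Such a flow satisfies (a). Their condition $\mathsf Q(\mathcal M)=0$ means that $\mathcal M$ is such a flow or a round cylinder. As in [BL], we assume no smoothness, convexity, noncollapsing or cyclicity.

### Previous proofs

Special cases are due to Brendle–Choi [BC] (convex noncollapsed flows in $\mathbb R^3$), Choi–Haslhofer–Hershkovits–White [CHHW] ($k=1$), and Du–Zhu [DZ] (noncollapsed flows). The general proof in [BL] uses pseudolocality, the PDE–ODI principle, a gauge construction, high-order expansions at all base points, and the strong maximum principle for Brakke flows.

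The simplest earlier proof I know is that of Choi and Haslhofer [CH, §2], who assume $u=O(|t|^{-1/2})$. They import a graphical radius and a fine cylindrical expansion from [DZ, DH], both obtained with shrinker barriers. They then run a Merle–Zaag analysis at every base point, control the cylindrical scale, and bound the cap size with further barriers. They finish with the strong maximum principle of [CHHW].

### What is new

The classification is due to Bamler and Lai; the proof below is new. It uses none of the tools just listed and no earlier theorem on ancient cylindrical flows. The flow is written as a graph only on fixed compact sets, where this is the hypothesis. Apart from the spectrum above and the existence of the bowl, the inputs are Huisken's formula, basic facts about Brakke flows, and interior estimates for linear parabolic equations.

The new ingredient is Proposition 2. It implies that the distance from $\mathcal M$ to *any* bowl or cylinder is controlled, cap included, by that distance in a region $|z|\le L\sqrt{|t|}$. We choose a bowl or cylinder through $n+2$ points of a very early time slice. If it never equals $\mathcal M$, a blow-up produces a nonzero affine function on $\mathbb R^{n+1}$ with $n+2$ affinely independent zeros.

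Three ideas are borrowed. Comparison with a best-fitting translator appears in [CHH, BL, CH]. Non-concentration estimates for distance-like functions appear in Sun–Wang–Xue [SWX] and Ghosh [G]. Removing Jacobi fields from a blow-up by adjusting the model goes back to Allard–Almgren [AA].

The PDE–ODI principle is bypassed here, not reproved. The results of [BL] on the dominant quadratic mode are not treated.

## 2. Standard facts

For a function $\Phi(z,t)$ with Euclidean gradient $D\Phi$, and a unit vector $\nu$, put
$$\nabla\Phi=D\Phi-(D\Phi\cdot\nu)\nu,\qquad \Box\Phi=\partial_t\Phi-\operatorname{tr}D^2\Phi+D^2\Phi(\nu,\nu).$$
If $\nu$ is the normal of a smooth mean curvature flow, these are the gradient and the heat operator of that flow. The chain rule reads
$$\Box(\chi\circ g)=\chi'\,\Box g-\chi''\,|\nabla g|^2. \tag{1}$$
We call $\Phi$ a *subsolution* if $\Box\Phi\le0$ at every point and for every $\nu$.

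**Monotonicity** ([H], [E, Ch. 4], [I]). For $X=(z_0,t_0)$ let
$$\rho_X(z,t)=(4\pi(t_0-t))^{-n/2}e^{-|z-z_0|^2/4(t_0-t)}.$$
Let $\Phi\ge0$ be a smooth subsolution whose derivatives of order at most two grow polynomially. On an integral Brakke flow with polynomial area growth, $\int\Phi\rho_X\,d\mu_t$ is nonincreasing for $t<t_0$.

To recall the proof, insert $\Phi\rho_X$ into Brakke's inequality and add the first variation formula for the field $\Phi D\rho_X-\rho_XD\Phi$. The integrand becomes $\rho_X\Box\Phi-\Phi\rho_X|\mathbf H-D^\perp\log\rho_X|^2$. The growth assumptions justify a cutoff at infinity.

**Area bounds.** Brakke's local area bound ([B], [E, Ch. 4]) says that $\mu_t(B_r)\le8\mu_{t'}(B_{2r})$ for $0\le t-t'\le r^2/2n$. Take $t'=-r^2/4n$ and use the convergence to the cylinder. This gives $\mu_t(B_r)\le Cr^n$ for $r$ large and $|t|\le r^2/4n$.

Hence monotonicity applies to $\mathcal M$, and as $t\to-\infty$ the integral $\int\rho_X\,d\mu_t$ tends to the Gaussian area $\Theta_\Sigma$ of the cylinder. Since $\Theta_\Sigma<2$ [St],
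$$\int\rho_X\,d\mu_t\le\Theta_\Sigma<2\quad\text{for all }X,\qquad\text{and so}\qquad \mu_t(B_r(z))\le C(n)\,r^n. \tag{2}$$

**Mean value inequality.** The density $\Theta(X)=\lim_{t\uparrow t_0}\int\rho_X\,d\mu_t$ is at least $1$ on the support of an integral Brakke flow. So for $\Phi$ as above,
$$\Phi(X)\le\int\Phi\rho_X\,d\mu_t\qquad\text{for }X=(z_0,t_0)\in\operatorname{spt}\mathcal M,\quad t<t_0. \tag{3}$$

## 3. A subsolution that vanishes on the bowl

The unit-speed flow $\mathbb R^{k-1}\times\mathrm{Bowl}^{m+1}$ is $\{x_1=t+f(|y|)\}$. Here $f(|y|)$ is smooth on $\mathbb R^{m+1}$, $f(0)=f'(0)=0$, and
$$f''=(1+f'^2)\,\kappa,\qquad \kappa:=1-\frac{mf'}r; \tag{4}$$
see [AW, CSS]. We write $D^2f$ for the Hessian of $z\mapsto f(|y|)$.

**Lemma 1.** *We have*
$$\max\Big(\frac r{m+1},\ \frac rm-\frac4r\Big)\le f'\le\frac rm,\qquad 0\le D^2f\le\min\Big(4,\ \tfrac78\sqrt{1+f'^2}\Big).$$

*Proof.* By (4), $\kappa(0)=f''(0)=\frac1{m+1}$. At a first positive zero of $r\kappa=r-mf'$ we would have $f''=0$ and $(r\kappa)'=1$, which is impossible. So $\kappa>0$ and $f''>0$.

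For $r>0$ it follows that $f''>\kappa$, that is, $(r^mf')'>r^m$. Hence $f'>r/(m+1)$ and $\kappa\le\frac12$.

At a first point where $f'=r/m-4/r$ we would have $\kappa=4m/r^2$, and therefore
$$f''>\frac{4m}{r^2}+\frac{4m}{(m+1)^2}\ge\Big(\frac rm-\frac4r\Big)'.$$
This is impossible too. The bounds on $f'$ follow, and $\kappa\le4m/r^2$.

The nonzero eigenvalues of $D^2f$ are $f''$ and $f'/r$. Since $\kappa f'^2=\kappa(1-\kappa)^2r^2/m^2\le4(1-\kappa)^2$, we get $f''\le\kappa+4(1-\kappa)^2\le4$. Moreover,
$$\frac{f''^2}{1+f'^2}=\kappa f''\le\kappa^2+4\kappa(1-\kappa)^2=\tfrac34-(1-2\kappa)^2\big(\tfrac34-\kappa\big)<\big(\tfrac78\big)^2 .$$
For the other eigenvalue we have $f'/r\le1$. Also, (4) gives $\big(r^mf'/\sqrt{1+f'^2}\big)'=r^m/\sqrt{1+f'^2}\le r^m$, so $f'/r\le\frac12\sqrt{1+f'^2}$. ∎

Put $K=600$ and
$$s=x_1-t,\qquad\psi=f(|y|)-s,\qquad R=\sqrt{s^2+K^2},\qquad W=\tfrac12(s+R)>0 .$$

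**Proposition 2.** *For a sufficiently large even integer $p=p(m)$, the function $\Phi=(\psi W^{16})^p$ is a subsolution.*

*Proof.* Let $\eta=D\psi/|D\psi|$, and let $\theta$ be the angle between $\nu$ and $\eta$. Equation (4) says that $\Box\psi=0$ when $\nu=\eta$. Hence, for general $\nu$,
$$\Box\psi=D^2\psi(\nu,\nu)-D^2\psi(\eta,\eta). \tag{5}$$
The matrix $\nu\nu^T-\eta\eta^T$ has rank at most two and eigenvalues $\pm\sin\theta$, and $D^2\psi=D^2f\ge0$. So $|\Box\psi|\le\|D^2f\|_{\mathrm{op}}\sin\theta$. Since $|\nabla\psi|=\sqrt{1+f'^2}\,\sin\theta$, Lemma 1 gives
$$|\Box\psi|\le4,\qquad|\Box\psi|\le\Gamma|\nabla\psi|,\qquad\Gamma:=\min\Big(\frac78,\ \frac4{\sqrt{1+f'^2}}\Big). \tag{6}$$

Where $\psi=0$ we have $\Box\Phi=0$, provided $p\ge4$. Elsewhere write $\Phi=e^{p\ell}$ with $\ell=\log|\psi|+16\log W$, and put $\xi=|\nabla\ell|$. We have $\frac d{ds}\log W=1/R$, $\Box s=-1$ and $|\nabla s|\le1$. Together with (1), this gives
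$$\frac{|\nabla\psi|}{|\psi|}\le\xi+\frac{16}R,\qquad \Box\ell=\frac{\Box\psi}\psi+\frac{|\nabla\psi|^2}{\psi^2}-\frac{16}R+\frac{16s|\nabla s|^2}{R^3}.$$
Since $R\ge K\ge2\cdot16^2+16$, we obtain
$$\frac{\Box\Phi}{p\,\Phi}=\Box\ell-p\xi^2\le\frac{|\Box\psi|}{|\psi|}-\frac{15}R-(p-2)\xi^2. \tag{7}$$

If $|\psi|\ge R/2$, then $|\Box\psi|/|\psi|\le8/R$, so (7) is negative.

If $|\psi|<R/2$, then $R\le|s|+K\le f+R/2+K$. By Lemma 1, $f\le r^2/2m\le2mf'^2$. Hence $R\le C_1(1+f'^2)$ with $C_1=2(2m+K)$, and so $\Gamma^2R\le16C_1$. By (6),
$$\frac{|\Box\psi|}{|\psi|}\le\Gamma\xi+\frac{14}R\le\frac{\Gamma^2R}4\,\xi^2+\frac{15}R\le4C_1\xi^2+\frac{15}R .$$
Thus (7) is nonpositive once $p\ge4C_1+2$. ∎

## 4. Comparing the flow with a model

### The models

Put $F_\beta(r)=\beta^2f(r/\beta)$ for $\beta>0$, and $F_0(r)=r^2/2m$. For $\omega=(b,c,a)\in\mathbb R^k\times\mathbb R^{m+1}\times\mathbb R=\mathbb R^{n+2}$ define
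$$s_\omega=b\cdot x+a-t,\qquad\psi_\omega=F_{|b|}(|y-c|)-s_\omega,$$
$$W_\omega=\tfrac12\Big(s_\omega+\sqrt{s_\omega^2+K^2|b|^4}\Big),\qquad\Phi_\omega=(\psi_\omega W_\omega^{16})^p .$$
The *model* $\{\psi_\omega=0\}$ is a shrinking cylinder if $b=0$. Otherwise it is $\mathbb R^{k-1}$ times a bowl of speed $1/|b|$.

Let $h(r)=r^2/2m-f(r)$. By Lemma 1, $0\le h'\le\min(r,4/r)$, so $0\le h\le\min(2r,\,C\log(2+r))$. The difference $F_0(r)-F_\beta(r)=\beta^2h(r/\beta)$ therefore lies in $[0,2\beta r]$. Its partial derivatives in $r$ and $\beta$ are
$$\beta h'(r/\beta)\qquad\text{and}\qquad2\beta h(r/\beta)-rh'(r/\beta).$$
Both tend to zero locally uniformly as $\beta\to0$. Consequently $\psi_\omega(z,t)$ is jointly $C^1$ in $(\omega,z,t)$ where $y\ne c$, and
$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\psi_{\varepsilon\omega}=-\Big(b\cdot x+\frac{c\cdot y}m+a\Big),\qquad|\psi_\omega-\psi_0|\le C_\omega(1+|z|). \tag{8}$$

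For $b\neq0$, the function $\Phi_\omega$ is a positive multiple of $\Phi$ composed with a rigid motion, a time shift and a parabolic rescaling. So **(3) holds for every $\Phi_\omega$**: for $b\ne0$ by Proposition 2, and for $b=0$ by letting $b\to0$ and using dominated convergence.

Fix affinely independent points $z_0,\dots,z_{n+1}\in\Sigma$.

**Lemma 3 (interpolation).** *If $z_i^j\to z_i$ for each $i$, then for large $j$ there are $\omega_j\to0$ with $\psi_{\omega_j}(z_i^j,-1)=0$ for all $i$.*

*Proof.* The map $\omega\mapsto(\psi_\omega(z_i,-1))_{i=0}^{n+1}$ vanishes at $0$. By (8) its differential there is invertible, since an affine function is determined by its values at the $z_i$. Apply the implicit function theorem, with the points as parameters. ∎

### Localization

For a pair $(\mathcal M,\omega)$ and $t<\min(T,0)$, set $G=\psi_\omega W_\omega^{16}/|t|^{17}$ and
$$N(t)=\sup_{z\in M_t}e^{-|z|/\sqrt{|t|}}\,|G(z,t)|,\qquad d(t)=\sup_{z\in M_t,\ |z|\le L\sqrt{|t|}}|G(z,t)| .$$
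Suprema over the empty set are zero. These quantities are scale invariant: replacing $\mathcal M$ by $\lambda\mathcal M$ and $(b,c,a)$ by $(\lambda b,\lambda c,\lambda^2a)$ replaces $d(t)$ by $d(t/\lambda^2)$, and likewise for $N$.

**Lemma 4.** *There are $C_0\ge1$ and $L>\sqrt{2m}$, depending only on $n$ and $k$, such that*
$$N(t)\le C_0N(4t)\qquad\text{and}\qquad N(t)\le\sup_{t'\le t}d(t').$$

*Proof.* Let $z\in M_t$. Apply (3) to $\Phi_\omega$ at $X=(z,t)$, integrating at time $4t$:
$$|G(z,t)|^p\le4^{17p}N(4t)^p\int e^{p|z'|/(2\sqrt{|t|})}\rho_X(z',4t)\,d\mu_{4t}(z').$$
Using $|z'|\le|z|+|z'-z|$ and the area bound (2), we get
$$|G(z,t)|\le C_0N(4t)\,e^{|z|/(2\sqrt{|t|})}.$$
This proves the first inequality.

Choose $L>\sqrt{2m}$ with $C_0e^{-L/2}\le\frac12$. Treating $|z|\le L\sqrt{|t|}$ and $|z|>L\sqrt{|t|}$ separately gives
$$N(t)\le\max\big(d(t),\ \tfrac12N(4t)\big).$$
For $t\le-1$ we have $|\psi_\omega|+W_\omega\le C_\omega(|z|^2+|t|)$, so $N$ is bounded as $t\to-\infty$. Iterating the last display proves the second inequality. ∎

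### Blow-up

For a function $w$ on the shrinking cylinder put
$$\|w\|_t=|t|^{-1}\sup\{|w(z,t)|:z\in\Sigma_t,\ |z|\le L\sqrt{|t|}\}.$$

**Lemma 5.** *Let $\mathcal M^j=\lambda_j\mathcal M$ with $\lambda_j\to0$, let $\omega_j\to0$, and let $d_j$ be the function $d$ of the pair $(\mathcal M^j,\omega_j)$. Suppose that $\varepsilon_j:=d_j(-1)>0$ and that $d_j(t)\le2\varepsilon_j$ for all $t\le-1$.*

*Then, along a subsequence, the restrictions of $\psi_{\omega_j}/\varepsilon_j$ to $\mathcal M^j$ converge locally uniformly to a function $w=A+P$ on $(\Sigma_t)_{t<0}$. Here $A=A(z)$ is affine, and $P(z,t)=|t|P_0(z/\sqrt{|t|})$ with $P_0\in\ker\mathcal L$. Moreover, $d_j(t)/\varepsilon_j\to\|w\|_t$ for every $t<0$. In particular $w\neq0$.*

*Proof.* On each compact subset of $\mathbb R^{n+1}\times(-\infty,0)$, and for large $j$, the flow $\mathcal M^j$ is a smooth graph converging smoothly to the cylinder. We use this graph to regard $w_j=\psi_{\omega_j}/\varepsilon_j$ as a function on the cylinder.

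*Bounds.* By Lemma 4, for each $i\ge0$ and large $j$ we have $N_j(t)\le2C_0^i\varepsilon_j$ for $t\le-4^{-i}$. Since $W_{\omega_j}\to|t|$ locally uniformly, the $w_j$ are locally uniformly bounded. Any limit $w$ satisfies
$$|w(z,t)|\le2C_0^i\,|t|\,e^{|z|/\sqrt{|t|}}\qquad\text{for }t\le-4^{-i}. \tag{9}$$

*The equation.* Where $y\ne c$, identity (5) and the bound $0\le D^2\psi_\omega\le4$ hold for every $\psi_\omega$. This follows by scaling if $b\ne0$, and by direct computation if $b=0$.

The radial vector $e=(0,(y-c)/|y-c|)$ is an eigenvector of $D^2\psi_\omega$. Subtracting its eigenvalue times the identity, we get a symmetric form $S$ with $S(e,\cdot)=0$ and $\|S\|_{\mathrm{op}}\le4$. Since $|\nu|=|\eta|=1$,
$$\Box\psi_\omega=S(\nu+\eta,\,\nu-\eta)=S(\nu+\eta-2e,\,\nu-\eta).$$
Take $\omega=\omega_j$, and let $\nu$ be the outward normal of $\mathcal M^j$. Then $\nu$, $\eta$ and $e$ all converge locally uniformly to $(0,y/|y|)$, and $|D\psi_{\omega_j}|\to|y|/m>0$. Also $|\nu-\eta|\le2|\nabla\psi_{\omega_j}|/|D\psi_{\omega_j}|$. Hence $|\Box w_j|\le o(1)|\nabla w_j|$.

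Thus $w_j$ solves a linear equation $\Box w_j=V_j\cdot\nabla w_j$ on $\mathcal M^j$, with measurable $V_j\to0$ locally uniformly. The interior $W^{2,1}_q$ estimates [L, Ch. VII] bound the $w_j$ locally in $W^{2,1}_q$ for every $q<\infty$. So a subsequence converges locally uniformly to a solution $w$ of the heat equation on the shrinking cylinder. Since $L>\sqrt{2m}$, it also follows that $d_j(t)/\varepsilon_j\to\|w\|_t$.

*The limit.* The function $v(z,\tau)=e^\tau w(e^{-\tau/2}z,-e^{-\tau})$ solves $v_\tau=\mathcal Lv$ on $\Sigma\times\mathbb R$. By (9) we may integrate this equation against the polynomial eigenfunctions, with Gaussian weight. So the component of $v$ in the $\alpha$-eigenspace is $e^{\alpha\tau}v_\alpha$, with $v_\alpha$ independent of $\tau$.

By (9) with $i=0$, these components stay bounded as $\tau\to-\infty$. Hence $v_\alpha=0$ for $\alpha<0$, and $v=e^\tau v_1+e^{\tau/2}v_{1/2}+v_0$. This says that $w=A+P$. ∎

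The two parts of $w$ scale differently. The number $\|P\|_t$ is independent of $t$, and is positive unless $P=0$. On the other hand,
$$|t|^{-1}A(\sqrt{|t|}\,z)=|t|^{-1}A(0)+|t|^{-1/2}DA\cdot z.$$
So $\|A\|_t\to0$ as $t\to-\infty$. If $A\ne0$, then $\|A\|_t\ge c_1|t|^{-1/2}$ for $-1\le t<0$, with some $c_1>0$. For $0<\delta<\frac12$ we conclude:
$$\|w\|_t=O(|t|^{-\delta})\ \text{ as }t\to-\infty\quad\Longrightarrow\quad P=0, \tag{10}$$
$$\|w\|_t=O(|t|^{-\delta})\ \text{ as }t\uparrow0\quad\Longrightarrow\quad A=0. \tag{11}$$

## 5. Proof of the Theorem

Let $d^0$ be the function $d$ of the pair $(\mathcal M,0)$. For this pair $G=\psi_0/|t|$, which equals $2u+u^2$ on the graphical part of $M_t$. Note that $d^0$ is bounded.

### Step 1. We have $d^0(t)=O(|t|^{-\delta})$ as $t\to-\infty$, for some $\delta\in(0,\frac14]$.

Under (b) this is immediate. Assume (a), fix $t_*<\min(T,0)$, and suppose that $|t|^{1/4}d^0(t)$ is unbounded on $(-\infty,t_*]$.

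Choose $t_j\le t_*$ at which the bounded function $\min(|t|,j)^{1/4}\,d^0(t)$ is at least half its supremum over $(-\infty,t_*]$. These suprema tend to infinity, so $t_j\to-\infty$. For $\mathcal M^j=|t_j|^{-1/2}\mathcal M$, $\omega_j=0$ and $\varepsilon_j=d^0(t_j)$, the choice of $t_j$ gives
$$d_j(t)\le2\varepsilon_j\quad(t\le-1),\qquad d_j(t)\le2|t|^{-1/4}\varepsilon_j\quad(-1\le t\le t_*/|t_j|).$$
Lemma 5 yields a nonzero limit $w=A+P$, and $A=0$ by (11). At time $-1$ this says that $u(\cdot,t_j)/\varepsilon_j\to\frac12P_0\ne0$ locally uniformly, contradicting (a).

### Step 2. After a rescaling, some $\Phi_\omega$ vanishes on $\operatorname{spt}\mathcal M$.

Let $\mathcal M^j=j^{-1}\mathcal M$, and choose points $z_i^j\in M^j_{-1}$ with $z_i^j\to z_i$. Lemma 3 gives $\omega_j\to0$ with $\psi_{\omega_j}(z_i^j,-1)=0$ for all $i$. Let $d_j$ be the function $d$ of the pair $(\mathcal M^j,\omega_j)$.

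Fix $j$ and consider the region $t\le-1$, $|z|\le L\sqrt{|t|}$. There $W_{\omega_j}=O(|t|)$, and $\psi_{\omega_j}-\psi_0=O(|t|^{1/2})$ by (8). So Step 1 gives
$$E_j:=\sup_{t\le-1}|t|^\delta d_j(t)<\infty .$$

We claim that $E_j=0$ for some large $j$. Suppose not, and choose $t_j\le-1$ with $|t_j|^\delta d_j(t_j)\ge E_j/2$. Rescale both the flow and the model by $\sigma_j=|t_j|^{-1/2}\le1$, keeping the notation. Then still $\omega_j\to0$, and:

- $d_j(t)\le2|t|^{-\delta}d_j(-1)$ for all $t\le-\sigma_j^2$, with $d_j(-1)>0$;
- $\psi_{\omega_j}$ vanishes at the points $(\sigma_jz_i^j,-\sigma_j^2)$ of $\mathcal M^j$.

Pass to a subsequence with $\sigma_j\to\sigma\in[0,1]$. Lemma 5 gives a nonzero $w=A+P$ with
$$\|w\|_t\le2|t|^{-\delta}\qquad\text{for all }t<-\sigma^2.$$
By (10), $P=0$. If $\sigma=0$, then $A=0$ by (11). If $\sigma>0$, then $A$ vanishes at the $n+2$ affinely independent points $\sigma z_i$, so again $A=0$. This contradicts $w\ne0$ and proves the claim.

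Fix $j$ with $E_j=0$, and write $(\mathcal M,\omega)$ for the original pair $(\mathcal M^j,\omega_j)$. By Lemma 4, $\Phi_\omega=0$ on $M_t$ for all $t\le-1$. By (3), $\Phi_\omega=0$ on all of $\operatorname{spt}\mathcal M$.

### Step 3. The flow equals the model.

Put $T'=T$ if $b\neq0$, and $T'=\min(T,a)$ if $b=0$. For $t<T'$ we have $W_\omega>0$. So for these times the support of $\mathcal M$ lies in the smooth, connected spacetime track
$$\mathcal N=\{\psi_\omega=0,\ t<T'\}.$$

Let $X\in\operatorname{spt}\mathcal M\cap\mathcal N$. A tangent flow at $X$ is self-shrinking for negative times [I], and it is supported in a hyperplane through the origin. It is therefore stationary for these times, and by the constancy theorem [S, §41] it is an integer multiple of that hyperplane. By (2), $\Theta(X)=1$. By unit-regularity, $\mathcal M$ is smooth with multiplicity one near $X$, so it coincides with $\mathcal N$ there.

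Thus $\operatorname{spt}\mathcal M\cap\mathcal N$ is nonempty, open and closed in $\mathcal N$. Hence $\mathcal M$ is the model for $t<T'$.

Finally, suppose that $b=0$ and $a<T$. For every $X$ with time coordinate greater than $a$, we have $\int\rho_X\,d\mu_t\to0$ as $t\uparrow a$. By monotonicity, $\mu_t=0$ for $t\ge a$. So $\mathcal M$ is the shrinking cylinder on its whole time interval. ∎

## References

[AA] W. Allard, F. Almgren, *On the radial behavior of minimal surfaces and the uniqueness of their tangent cones*, Ann. of Math. 113 (1981).

[AW] S. Altschuler, L. Wu, *Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle*, Calc. Var. PDE 2 (1994).

[B] K. Brakke, *The motion of a surface by its mean curvature*, Princeton University Press, 1978.

[BC] S. Brendle, K. Choi, *Uniqueness of convex ancient solutions to mean curvature flow in $\mathbb R^3$*, Invent. Math. 217 (2019).

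[BL] R. Bamler, Y. Lai, *The PDE-ODI principle and cylindrical mean curvature flows*, arXiv:2512.25050.

[CH] K. Choi, R. Haslhofer, *Ancient cylindrical flows with fast or slow convergence*, arXiv:2608.30787.

[CHH] K. Choi, R. Haslhofer, O. Hershkovits, *Classification of noncollapsed translators in $\mathbb R^4$*, Camb. J. Math. 11 (2023).

[CHHW] K. Choi, R. Haslhofer, O. Hershkovits, B. White, *Ancient asymptotically cylindrical flows and applications*, Invent. Math. 229 (2022).

[CSS] J. Clutterbuck, O. Schnürer, F. Schulze, *Stability of translating solutions to mean curvature flow*, Calc. Var. PDE 29 (2007).

[DH] W. Du, R. Haslhofer, *The blowdown of ancient noncollapsed mean curvature flows*, arXiv:2106.04042.

[DZ] W. Du, J. Zhu, *Spectral quantization for ancient asymptotically cylindrical flows*, arXiv:2211.02595.

[E] K. Ecker, *Regularity theory for mean curvature flow*, Birkhäuser, 2004.

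[G] S. Ghosh, *Cylindrical tangent flows in mean curvature flow*, arXiv:2508.05517.

[H] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

[I] T. Ilmanen, *Singularities of mean curvature flow of surfaces*, preprint, 1995.

[L] G. Lieberman, *Second order parabolic differential equations*, World Scientific, 1996.

[S] L. Simon, *Lectures on geometric measure theory*, Australian National University, 1983.

[St] A. Stone, *A density function and the structure of singularities of the mean curvature flow*, Calc. Var. PDE 2 (1994).

[SWX] A. Sun, Z. Wang, J. Xue, *Passing through nondegenerate singularities in mean curvature flows*, arXiv:2501.16678.
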